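# Short proofs of the phase diagram of degree-penalized contact processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartha, Komjáthy and Valesin determined the small-rate phases of the degree-penalized contact process on Galton–Watson trees and on the configuration model. We give short proofs of their whole phase diagram. Extinction follows from a supersolution or a norm bound for the rate matrix. Survival follows from first-moment estimates at a single scale. No loop erasure, oriented percolation, $k$-core theory or neighbourhood exploration is needed. The same proofs settle their boundary case on trees and close their gap $3-\mu<\tau\le3$ on the configuration model.

## 1. Results and previous work

Let $G$ be a locally finite multigraph with degrees $d_v$ and with $e(u,v)$ edges between $u$ and $v$. For $\mu\ge0$, the *max penalty* is $f(x,y)=\max(x,y)^\mu$ and the *product penalty* is $f(x,y)=(xy)^\mu$. Put
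$$A(u,v)=e(u,v)/f(d_u,d_v),$$
with $A(u,v)=0$ for non-adjacent pairs.

In the contact process $\xi_t$, an infected vertex $u$ recovers at rate 1 and infects $v$ at rate $\lambda A(u,v)$. In the branching random walk $x_t$, each particle at $u$ dies at rate 1 and gives birth at $v$ at rate $\lambda A(u,v)$. On infinite graphs, both processes are the increasing limits of their restrictions to finite vertex sets. Restrictions always keep the original rates.

Let $t_{\rm ext}$ be the extinction time. A process *survives globally* if $t_{\rm ext}=\infty$ with positive probability. It *survives locally* if, with positive probability, some vertex is occupied at arbitrarily large times. For $\mu<1/2$ put $\zeta=1-2\mu$, and consider the following condition on an integer random variable $D$:
$$\liminf_{k\to\infty}\frac{-\log\mathbb P(D=k)}{k^{\zeta}}=0.\tag{H}$$

The main theorem is the following.

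**Theorem 1.** *The following hold for both processes, started from a finite configuration $x_0$.*

**(a)** *Take the product penalty with $\mu\ge1/2$ or the max penalty with $\mu\ge1$. Let $\lambda<1$ and $w_0=\sum_vx_0(v)(d_v\vee1)^{(1-\mu)_+}$. On every graph,*
$$\mathbb P(t_{\rm ext}>t)\le w_0e^{-(1-\lambda)t},\qquad \mathbb E\,t_{\rm ext}\le w_0/(1-\lambda).$$

**(b)** *Take the max penalty with $\mu\ge1/2$, and let $\lambda<1/2$. For every vertex $v$ of every tree,*
$$\mathbb P(v\text{ is occupied at some time}\ge t)\le |x_0|\,e^{-(1-2\lambda)t}/(1-2\lambda).$$

*Parts (c) and (d) hold on almost every Galton–Watson tree with offspring variable $D\ge1$, starting from the root.*

**(c)** *Take the max penalty with $1/2\le\mu<1$. If $\sup_kk^{1-\mu}\mathbb P(D\ge k)<\infty$, the process dies out almost surely for all $\lambda$ below a positive constant. Otherwise it survives globally for every $\lambda>0$.*

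**(d)** *Take either penalty with $\mu<1/2$, and assume (H). Then the process survives locally for every $\lambda>0$.*

The configuration model is obtained by giving $n$ vertices $d_1,\dots,d_n$ half-edges and pairing these uniformly at random. Let $D_n$ be the degree of a uniform vertex. As in [1], assume
$$D_n\to D\text{ in law},\qquad \mathbb ED_n\to\mathbb ED\in(0,\infty).\tag{R}$$
"Whp" means with probability tending to 1 as $n\to\infty$.

**Theorem 2.** *Assume (R), and start either process with every vertex occupied once.*

**(a)** *Take the max penalty with $1/2<\mu<1$. If $\sup_n\mathbb ED_n^p<\infty$ for some $p>2-\mu$, then $t_{\rm ext}=\Theta(\log n)$ whp for all small $\lambda$.*

**(b)** *Take the max penalty with $1/2\le\mu<1$. If $\sup_kk^{2-\mu}\mathbb P(D\ge k)=\infty$, then for every $\lambda>0$ there is $c>0$ such that $t_{\rm ext}\ge e^{cn}$ whp.*

**(c)** *The conclusion of (b) also holds for either penalty if $\mu<1/2$, all degrees are at least 3, and (H) holds.*

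*For the contact process, $t_{\rm ext}\le e^{O(n)}$ whp in all cases.*

### Previous results

Without a penalty, Pemantle [11] proved local survival at every rate for stretched exponential offspring laws. Huang and Durrett [6] extended this to subexponential laws. Bhamidi, Nam, Nguyen and Sly [2] proved that this condition is sharp, and treated the configuration model.

The penalized phase diagram is due to Bartha, Komjáthy and Valesin [1], and I know of no other proof of it. The table uses the numbering of their October 2023 version.

| Theorem in [1] | Here | Proof in [1] | Proof here |
|---|---|---|---|
| 2.2, 2.6(b), 2.3(b), 2.9(b) | 1(a) | weight $d^{1-\mu}$ | the same weight |
| 2.5(c), 2.6(a) | 1(b), (c) | genealogical labels, iterated loop erasure, large deviations | one supersolution |
| 2.5(b) | 1(c) | ray with doubly exponential degrees | one branching process |
| 2.1, 2.5(a) | 1(d) | infested stars, embedded row of stars, Peierls argument | one generator inequality, one branching process |
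| 2.9(a) | 2(a) | high moments, coupled exploration, surplus edges, loop erasure | a union bound giving $\lVert A\rVert=O(1)$ |
| 2.8(b) | 2(b) | targeted attack, $k$-core theorem, exploration | a minimal dense set |
| 2.3(a), 2.8(a) | 2(c) | outlined adaptation of [2] | a minimal dense set and Lemma 4 |

### What is new

The main contribution is the proofs, apart from that of Theorem 1(a). The statements contain those of [1], and three of them are stronger.

* **Trees.** In [1], extinction assumes $\mathbb ED^{1-\mu}<\infty$, and survival assumes $\mathbb P(D\ge k)=k^{-\alpha+o(1)}$ with $\alpha<1-\mu$. Theorem 1(c) contains both cases. It is an exact criterion, so it also decides the case $\alpha=1-\mu$ left out there.
* **Fast extinction.** The hypothesis of [1, Theorem 2.9(a)], essentially a power-law exponent $\tau>3$, implies ours with $p=2$. Theorem 2(a) applies whenever $\mathbb P(D_n\ge k)=O(k^{1-\tau})$ uniformly in $n$, with $\tau>3-\mu$. This covers the range left open in [1].
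* **Long survival.** The hypothesis of [1, Theorem 2.8(b)] gives $\mathbb P(D>k)\ge ck^{-\beta}$ for large $k$, with $\beta=(\tau-1)(1+\varepsilon)<2-\mu$. This implies ours, which needs no upper bound on the tail.

On finite graphs with $w_0$ polynomial in $n$, Theorem 1(a) gives extinction in time $O(\log n)$, hence [1, Theorems 2.3(b), 2.9(b)]. The bound in [1] has exponent $1-\mu$ in place of $(1-\mu)_+$. The positive part is necessary for $\mu>1$, since $\mathbb Et_{\rm ext}\ge1$ whenever $x_0\neq0$.

### Standard tools

We use the graphical construction [9], and write $(u,s)\to(v,t)$ when there is an infection path between these space-time points. The contact process is monotone in its rates and initial state, and is dominated by the branching random walk. So we prove extinction for $x_t$ and survival for $\xi_t$. No result of [1] is used.

## 2. Extinction in Theorem 1

Summing over generations, the expected number of particles at $v$ at time $t$, starting from one particle at $u$, is
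$$m_t(u,v)=e^{-t}\sum_{i\ge0}\frac{(\lambda t)^i}{i!}A^i(u,v).$$
This kernel is symmetric. If $h\ge0$ and $Ah\le\rho h$, then
$$\sum_vm_t(u,v)h(v)\le e^{-(1-\lambda\rho)t}h(u).\tag{1}$$
Weighted first moments of this kind are classical on trees [9, 11].

**Proof of (a).** Let $h(v)=(d_v\vee1)^{(1-\mu)_+}\ge1$. If $\mu\ge1$, then $h=1$ and the rows of $A$ sum to at most 1. For the product penalty with $1/2\le\mu<1$ and $d_u\ge1$,
$$Ah(u)=d_u^{-\mu}\sum_{v\sim u}e(u,v)d_v^{1-2\mu}\le h(u).$$
So (1) holds with $\rho=1$, and Markov's inequality gives the tail bound. Integrating it gives the mean. ∎

Now take the max penalty with $\mu\ge1/2$ on a tree with root $o$. For $\theta>0$ define
$$h(o)=1,\qquad h(w)=\theta A(v,w)h(v)\quad\text{for each child $w$ of $v$}.$$
In $Ah(v)$, the parent of $v$, if there is one, contributes $h(v)/\theta$. The children contribute
$$\theta h(v)\sum_wA(v,w)^2\le\theta h(v)\,d_v^{1-2\mu}\le\theta h(v).$$
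Thus $Ah\le(\theta+1/\theta)h$. Keeping only the root's term in (1) gives
$$m_t(o,v)=m_t(v,o)\le h(v)\,e^{-(1-\lambda(\theta+1/\theta))t}.\tag{2}$$

**Proof of (b).** Root the tree at the given vertex $v$ and take $\theta=1$, so that $h\le1$. By (2), $\mathbb Ex_s(v)\le|x_0|e^{-(1-2\lambda)s}$. If $v$ is occupied at some time $\ge t$, then some particle dies at $v$ after time $t$. The expected number of such deaths is $\int_t^\infty\mathbb Ex_s(v)\,ds$. ∎

Summing (2) over $v$ shows that
$$\text{the process dies out if }\ \sum_vh(v)<\infty\ \text{ and }\ \lambda(\theta+1/\theta)<1.\tag{3}$$

(Taking $\theta=2\lambda<1$ gives [1, Corollary 2.7]. Indeed, if generation $i$ has size $Z_i$, it contributes at most $\theta^iZ_i$ to the sum, and at most $\theta^iZ_i^{1-\mu}$ on a spherically symmetric tree.)

**Proof of extinction in (c).** Let $d=D+1$. By hypothesis there is $W$ with $\mathbb P(d>y)\le Wy^{\mu-1}$ for all $y>0$. Put $\varphi_x(y)=y^{3/4}\max(x,y)^{-\mu}$. Since $\varphi_x(y)/y$ is decreasing, $\varphi_x(d)\le\int_0^d\varphi_x(y)\,dy/y$. Therefore
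$$\mathbb E\varphi_x(d)\le W\int_0^\infty y^{\mu-5/4}\max(x,y)^{-\mu}\,dy=Qx^{-1/4},$$
where $Q<\infty$ does not depend on $x$, by scaling.

Let $Y_i$ be the sum of $h(v)d_v^{3/4}$ over generation $i$. A vertex $v$ of that generation has at most $d_v$ children, and each child $w$ contributes $\theta h(v)\varphi_{d_v}(d_w)$ to $Y_{i+1}$. Given the degrees in generations $0,\dots,i$, the expectation of $Y_{i+1}$ is therefore at most $\theta QY_i$.

Take $\theta=1/(2Q)$. Then $\mathbb E[\sum_iY_i\mid d_o]\le2d_o^{3/4}$, so $\sum_vh(v)<\infty$ almost surely. Apply (3). ∎

## 3. Global survival

We begin with two observations.

**Averaging over the tree.** In the survival statements of Theorem 1, we may give the root one extra unit of degree and prove survival with positive probability *averaged over the tree*. Indeed, the subtree below any non-root vertex then supports survival with a fixed positive probability, independently within a generation. Generation sizes tend to infinity, because $D\ge1$ and $D$ is unbounded. So almost surely some such subtree exists, and the infection reaches its root with positive probability.

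**Dyadic blocks.** Put $P_k=\mathbb P(k\le D<2k)$. Since $\mathbb P(D\ge k)=\sum_{i\ge0}P_{2^ik}$, for every $\beta>0$
$$\sup_kk^\beta\,\mathbb P(D\ge k)=\infty\quad\Longrightarrow\quad\sup_kk^\beta P_k=\infty.\tag{4}$$

**Proof of survival in (c).** We use the branching process of first infections, as in [6], restricted to one dyadic block. Call a vertex *eligible* if its number of children lies in $[k,2k)$, and condition on the root being eligible. Lower the rates between eligible neighbours to $r=\lambda(2k)^{-\mu}$, and allow only downward infections.

Let the offspring of an infected vertex be the eligible vertices, among its first $k$ children, that it infects during its first infectious period. This is a Galton–Watson process with mean
$$kP_k\frac r{1+r}\ge\frac{\lambda2^{-\mu}}{1+\lambda}\,k^{1-\mu}P_k.$$
By (4), the mean exceeds 1 for some $k$. The process is then infinite with positive probability.

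The lengths of the infectious periods, revealed in breadth-first order, are independent exponential variables. If there are infinitely many, they are almost surely unbounded. Hence the infection is alive at arbitrarily large times. ∎

## 4. Local survival

Consider a finite contact process with generator $\mathcal L$. If $F\ge0$, $F(\varnothing)=1$ and $\mathcal LF\le\varepsilon$ everywhere, Dynkin's formula gives
$$\mathbb P(\xi_t=\varnothing)\le\mathbb EF(\xi_t)\le F(\xi_0)+\varepsilon t.\tag{5}$$

Exponential test functions on stars go back to [11], and the base $1+r/2$ below appears in [6] for a time-changed chain. We only need the star to stay nonempty, and for this one inequality is enough.

**Lemma 3.** *Run the contact process with rate $r\le1$ on a star with $j$ leaves, starting from the centre. Then $\mathbb P(\xi_t=\varnothing)\le\frac12+te^{-jr^2/9}$.*

*Proof.* Suppose $i$ leaves are infected. Let $F=(1+r/2)^{-i}$ if the centre is healthy, and half of this if it is infected. With a healthy centre, $\mathcal LF/F=ir/2-ir/2=0$. With an infected centre, using $y\le3e^{y/3-1}$,
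$$\frac{\mathcal LF}{F}=1+\frac{ir}2-\frac{(j-i)r^2}{2+r}\le1+ir-\frac{jr^2}3\le3e^{-2/3}e^{ir/3}e^{-jr^2/9}.$$
In this case $F\le\frac12e^{-ir/3}$. So $\mathcal LF\le e^{-jr^2/9}$ in every state, and (5) applies. ∎

### Passing the infection between stars

Fix $\mu<1/2$, $\lambda>0$ and an integer $M$. A further integer $k>M$ will tend to infinity along a sequence, and $o(\cdot)$ refers to this limit. Set
$$b=\frac{\min(\lambda,1)}M,\qquad r=bk^{-\mu},\qquad j=\lceil k/2\rceil,\qquad T=\big\lceil e^{b^2k^\zeta/20}\big\rceil.$$

* A vertex is *light* if its degree is at most $M$.
* A *hub* is a vertex of degree $k$ with at least $j$ distinct light neighbours. On a rooted tree we require these to be children. The hub and the first $j$ of them form its *star*.
* A *link* is a path of length at least 2 whose interior vertices are light.

Under either penalty we may lower the rates to $b$ between light neighbours, to $r$ between a light vertex and a neighbour of degree $k$, and to 0 elsewhere. We do so.

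Since $jr^2/9\ge b^2k^\zeta/18$, Lemma 3 shows that for large $k$
$$\text{a star started from its hub stays nonempty up to time $T$ with probability at least }1/3.\tag{6}$$
For an edge $xy$ of rate $a\le1$, requiring an arrow and no recovery at either end gives
$$\mathbb P\big((x,0)\to(y,1)\big)\ge e^{-2}(1-e^{-a})\ge a/15.\tag{7}$$

**Lemma 4.** *Let $L=o(k^\zeta)$ and let $k$ be large. Suppose the hubs $u,v$ are equal or joined by a link of length at most $L$. Let $H$ be the union of their stars and the link. Then $(u,0)\to(v,T)$ inside $H$ with probability at least $r/180$.*

*Proof.* Run the process on $H$ from $u$, and let $\sigma$ be the first time $v$ is infected. Every vertex of $H$ is joined to $v$ by a path of at most $L+1$ edges, at most three of which have rate $r$. By (7), from any nonempty state, $v$ is infected within time $L+1$ with probability at least
$$\beta=(r/15)^3(b/15)^{L+1}=e^{-o(k^\zeta)}.$$
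By the Markov property,
$$\mathbb P(\sigma>T-1,\ \xi_{T-1}\ne\varnothing)\le(1-\beta)^{\lfloor(T-1)/(L+1)\rfloor}\to0.$$
Together with (6), this gives $\mathbb P(\sigma\le T-1)\ge1/4$.

Apply (6) again at time $\sigma$. With conditional probability at least $1/3$, the star of $v$ contains an infected vertex at time $T-1$. Then $v$ is infected at time $T$ with conditional probability at least $r/15$. The product of these three bounds is $r/180$. ∎

We also need hubs not to be too rare. Suppose the degrees in a Galton–Watson tree are distributed as $d$, with $\mathbb P(d\le M)>1/2$, and put $p_k=\mathbb P(d=k)$. By the law of large numbers, for large $k$
$$\text{a vertex is a hub with probability at least }p_k/2.\tag{8}$$

### Proof of Theorem 1(d)

We send the infection down the tree and back along the same ray. This idea goes back to [11].

Use the averaging observation of Section 3, so that every degree is distributed as $d=D+1$. Since $\mathbb ED>1$, we can choose $M$ such that
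$$\mathbb P(d\le M)>1/2\qquad\text{and}\qquad g:=\mathbb E[D;\,d\le M]>1.$$
By (H), there is a sequence of values of $k$ along which
$$\ell:=\lceil\log_g(k/p_k)\rceil=o(k^\zeta).$$

Condition on the root $o$ being a hub. The *successors* of a hub are the hubs $\ell$ generations below it that are joined to it by a link. A hub has a light child, and that child has a child. So by (8), the expected number of successors is at least $g^{\ell-2}p_k/2\ge k/(2g^2)$.

Fix $N$, and mark the root at level 0. If $u$ is marked at level $i<N$, mark a successor $v$ of $u$ at level $i+1$ when both
$$(u,iT)\to(v,(i+1)T)\qquad\text{and}\qquad(v,(2N-i-1)T)\to(u,(2N-i)T)$$
occur inside the union of their link and their stars. These two events use disjoint time intervals. By Lemma 4, both occur with probability at least $(r/180)^2$.

The marked vertices form the first $N$ generations of a Galton–Watson process whose offspring law does not depend on $N$. To see this, condition on the tree down to depth $\ell$ and on which vertices at that depth are hubs. The subtrees below these hubs are independent copies of the tree conditioned on its root being a hub. Their stars are disjoint and all have $j$ leaves and rate $r$, so the joint law of the level-1 marks does not depend on these subtrees. Finally, different levels use disjoint time intervals, and different parents in one level use disjoint subtrees.

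The offspring mean is at least
$$\frac k{2g^2}\Big(\frac r{180}\Big)^2=\frac{b^2k^\zeta}{2\cdot180^2g^2}.$$
Fix $k$ so large that this exceeds 1, and let $s>0$ be the survival probability of the branching process.

If some $v$ is marked at level $N$, concatenating infection paths gives $(o,0)\to(v,NT)\to(o,2NT)$. Hence $\mathbb P(o\in\xi_{2NT})\ge s$ for every $N$. By the reverse Fatou lemma, $o\in\xi_{2NT}$ for infinitely many $N$ with probability at least $s$. ∎

This completes the proof of Theorem 1.

## 5. The configuration model

Write $\operatorname{vol}S=\sum_{v\in S}d_v$, $w=\sum_vd_v\sim n\,\mathbb ED$ and $V_K=\{v:d_v\le K\}$. Let $e(S,S')$ be the number of edges with one end in $S$ and the other in $S'$, and put $e(S)=e(S,S)$.

The last assertion of Theorem 2 is immediate. In each unit of time, with probability at least $(1-e^{-1})^ne^{-\lambda w}$, every vertex has a recovery mark and there are no arrows.

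For every integer $m\ge1$,
$$\mathbb P\big(e(S,S')\ge m\big)\le\Big(\frac{15\operatorname{vol}S\operatorname{vol}S'}{mw}\Big)^m.\tag{9}$$
To prove this, assume $m\le w/2$, since otherwise the probability is 0. There are at most $\binom{\operatorname{vol}S}m(\operatorname{vol}S')^m$ choices of $m$ suitable pairs of half-edges. Each choice occurs with probability $\prod_{i=1}^m(w-2i+1)^{-1}$. The geometric mean of the numbers $w-2i+1$, $i\le m$, is smallest when $m=w/2$, and is then at least $((w/2)!)^{2/w}\ge w/(2e)$. Now use $\binom xm\le(ex/m)^m$ and $2e^2<15$.

### 5.1 Proof of Theorem 2(a)

It suffices to find a constant $\rho$ such that whp the operator norm satisfies $\|A\|\le\rho$. Then, as in [4], given the graph,
$$\mathbb E|x_t|=\sum_{u,v}m_t(u,v)\le ne^{-(1-\lambda\rho)t}.$$
This gives $t_{\rm ext}=O(\log n)$ whp for $\lambda<1/\rho$. Conversely, whp one of the $n$ initial lifetimes exceeds $\frac12\log n$.

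We may assume $p\le2$. Choose $q>2$ with $\nu:=\max(1/2,\,q-p)<\mu$, and put $\eta=1-2/q>0$. Below, $K$ ranges over $2,4,8,\dots$

**Step 1: edge counts.** We claim that for a large constant $B$, whp
$$e(S,S')\le BK^\nu\sqrt{|S||S'|}\qquad\text{for all $K$ and all }S,S'\subset V_K.\tag{10}$$
Fix a pair with $1\le s=|S|\le s'=|S'|$. Only the least $K$ with $S\cup S'\subset V_K$ matters. If $s'>Ks$, then $e(S,S')\le Ks\le\sqrt{Kss'}$, and (10) holds.

Otherwise $m=\lceil BK^\nu\sqrt{ss'}\rceil\ge Bs'$. Since $\sum_{v\in V_K}d_v^q\le c_1nK^{q-p}$, Hölder's inequality gives
$$\operatorname{vol}S\operatorname{vol}S'\le(ss')^{1-1/q}(c_1nK^{q-p})^{2/q}\le c_2K^\nu\sqrt{ss'}\;n\,(s'/n)^\eta.$$
By (9), the pair violates (10) with probability at most $[(c_3/B)(s'/n)^\eta]^{Bs'}$, provided $B\ge c_3$. The constants $c_i$ do not depend on $B$, $K$ or $n$.

For each $s'$ there are at most $(en/s')^{2s'}$ pairs. Take $B$ so large that $\eta B\ge3$ and $e^2(c_3/B)^B\le1/2$. The total failure probability is then at most $\sum_{s'=1}^n(s'/2n)^{s'}$, which tends to 0 by dominated convergence.

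**Step 2: the norm.** We use the standard dyadic passage from edge counts to eigenvalues (compare [3]). Let $E_K$ be the matrix $(e(u,v))$ restricted to $V_K$. For a nonnegative unit vector $y$, put $S_i=\{v\in V_K:2^i\le y_v<2^{i+1}\}$ for $i\in\mathbb Z$.

If $u\in S_i$, $v\in S_{i'}$ and $|i-i'|>\log_2K$, then $y_uy_v\le(y_u^2+y_v^2)/K$. The rows of $E_K$ sum to at most $K$, so these pairs contribute at most 2 to $\langle y,E_Ky\rangle$. By (10) and $\sum_i4^i|S_i|\le1$, the other pairs contribute at most
$$8BK^\nu\sum_{|i-i'|\le\log_2K}2^{i+i'}\sqrt{|S_i||S_{i'}|}\le8BK^\nu(2\log_2K+1).$$
So $\|E_K\|=O(K^\nu\log K)$, uniformly in $n$. Entrywise, $0\le A\le\sum_K(K/2)^{-\mu}E_K$. Since $\nu<\mu$ and $K$ runs over powers of 2, the norm $\|A\|$ is bounded. ∎

### 5.2 Dense sets contain expanders

The next lemma is an easy version of Krivelevich's principle that locally sparse graphs contain large expanders [7].

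**Lemma 5.** *For each fixed $K$ there is $\delta>0$ such that whp the following holds. If $a>5/4$ and a nonempty $U\subset V_K$ has $e(U)\ge a|U|$, then $U$ contains a set $C$ with $|C|>\delta n$ and*
$$e(S,C\setminus S)\ge(a-5/4)|S|\qquad\text{for all }S\subset C\text{ with }|S|\le\delta n.$$

*Proof.* By (9), for small $\delta$, the probability that some $S\subset V_K$ with $1\le|S|\le\delta n$ has $e(S)\ge5|S|/4$ is at most
$$\sum_{1\le s\le\delta n}\Big(\frac{en}s\Big)^s\Big(\frac{cs}n\Big)^{5s/4}=\sum_{1\le s\le\delta n}\big[ec^{5/4}(s/n)^{1/4}\big]^s,$$
where $c$ depends only on $K$ and $\mathbb ED$. For small $\delta$ the bracket is at most $1/2$, and the sum tends to 0. Assume there is no such set.

Let $C$ be a minimal nonempty subset of $U$ with $e(C)\ge a|C|$. Then $|C|>\delta n$. For nonempty $S\subset C$ with $|S|\le\delta n$, minimality gives $e(C\setminus S)<a|C\setminus S|$. Hence
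$$e(S,C\setminus S)=e(C)-e(C\setminus S)-e(S)\ge(a-5/4)|S|.\qquad∎$$

We use two textbook results.

* **Local convergence** [5, Theorem 4.1]. Under (R), the average over all vertices of a bounded function of the rooted ball of fixed radius converges in probability to its expectation on the following *limit tree*. The root has degree distributed as $D$. The other degrees are independent copies of $D^*$, where $\mathbb P(D^*=k)=k\,\mathbb P(D=k)/\mathbb ED$.
* **Bounded differences** [10]. If $X$ is a function of $n$ independent variables, and changing one of them changes $X$ by at most $\Delta$, then $\mathbb P(X\le\mathbb EX-m)\le e^{-2m^2/(n\Delta^2)}$.

### 5.3 Proof of Theorem 2(b)

Put $a=k^2P_k/(3\,\mathbb ED)$. By (4), we can fix $k$ with
$$\lambda(2k)^{-\mu}(a-5/4)\ge2.$$
Let $U=\{v:k\le d_v<2k\}$. Then $|U|/n\to P_k$, and by local convergence
$$\frac{e(U)}n\to\frac{\mathbb E[D;\,k\le D<2k]^2}{2\,\mathbb ED}\ge\frac{k^2P_k^2}{2\,\mathbb ED}\quad\text{in probability}.$$
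So whp $e(U)\ge a|U|$, and Lemma 5 supplies a set $C$.

Restrict the contact process to $C$. When $|\xi|\le\delta n$, infections occur at total rate at least $2|\xi|$, and recoveries at rate $|\xi|$. Thus $F=2^{-|\xi|}$ satisfies $\mathcal LF\le0$ in these states. In all other states $\mathcal LF\le n2^{-\delta n}$. By (5),
$$\mathbb P(\xi_t=\varnothing)\le(1+nt)2^{-\delta n}.$$
Take $t=2^{\delta n/2}$. ∎

### 5.4 Proof of Theorem 2(c)

Use the notation and the lowered rates of Section 4. Choose $M$ with $\pi:=\mathbb P(D^*\le M)\ge0.999$, and put $p_k=\mathbb P(D^*=k)$. By (H), along a sequence of values of $k$,
$$\ell:=\lceil\log_{3/2}(k/p_k)\rceil=o(k^\zeta).$$
Set
$$\gamma=1+\frac1{12M},\qquad\kappa=\frac r{180}\Big(\frac r{15}\Big)^2\Big(\frac b{15}\Big)^{2\ell},\qquad R=\lceil\log_\gamma(2/\kappa)\rceil.$$
Since $\gamma$ and $b$ do not depend on $k$, we have $R=O(\ell+\log k)=o(k^\zeta)$. So Lemma 4 applies with $L=R+2\ell$. We fix a large $k$ in the sequence and then let $n\to\infty$.

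**Step 1: an expander close to hubs.** Let $U$ be the set of light vertices from which a path of length $\ell$ leads through light vertices to a hub.

In the limit tree, every vertex has at least two children. Condition on the root having any given degree at most $M$. Starting from the root, keep the light vertices among the first two children of each kept vertex. This gives a branching process $Z_i$ with offspring law $\mathrm{Bin}(2,\pi)$, so
$$\operatorname{Var}Z_i/(\mathbb EZ_i)^2\le(1-\pi)/(2\pi-1).$$
By Chebyshev's inequality, $Z_{\ell-1}\ge\frac12(2\pi)^{\ell-1}\ge k/(3p_k)$ with probability at least $0.995$.

By (8), the first children of these $Z_{\ell-1}$ vertices are hubs independently, each with probability at least $p_k/2$. So the root belongs to $U$ with conditional probability at least $0.995-e^{-k/6}\ge0.99$.

By local convergence, $\operatorname{vol}U/w$ converges in probability to a limit that is at least $0.99\pi>17/18$. Since $w\ge3n$, whp
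$$e(U)\ge\frac w2-\frac w{18}\ge\frac43n\ge\frac43|U|.$$
Take $C\subset U$ from Lemma 5, with $K=M$ and $a=4/3$. Every $S\subset C$ with $|S|\le\delta n$ has at least $|S|/(12M)$ neighbours in $C\setminus S$. Hence the $R$-neighbourhood of any $S\subset C$, in the graph induced on $C$, has at least $\min(\gamma^R|S|,\delta n)$ vertices. From now on, fix such a graph.

**Step 2: the expected number of infected vertices doubles.** Let $m=\lfloor\delta\kappa n/2\rfloor$, and suppose a set $S\subset C$ of size $m$ is infected at time 0. Its $R$-neighbourhood in $C$ has at least $2m/\kappa$ vertices.

For each $v$ in this neighbourhood, choose $u\in S$ within distance $R$ of $v$ in $C$. Choose hubs $u',v'$ at the ends of paths witnessing $u,v\in U$. There is a walk from $u'$ to $v'$ of length at most $R+2\ell$ with light interior. So either $u'=v'$, or this walk contains a link between them. Let $I_v$ be the event
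$$(u,0)\to(u',\ell)\to(v',\ell+T)\to(v,2\ell+T),$$
using only the chosen paths and the two stars. By (7) and Lemma 4, $\mathbb P(I_v)\ge\kappa$. Thus $X=\sum_v\mathbf 1_{I_v}$ has mean at least $2m$.

**Step 3: concentration.** Group the recovery marks and outgoing arrows by vertex, giving $n$ independent variables. The event $I_v$ involves only vertices within distance $R+\ell+1$ of $v$ in the graph induced on $V_k$. So each variable affects at most $\Delta=k^{R+\ell+2}$ of the events, and $\Delta$ does not depend on $n$. By bounded differences, for some $c>0$ and all large $n$,
$$\mathbb P(X<m)\le e^{-2m^2/(n\Delta^2)}\le e^{-2cn}.$$

Hence, if at least $m$ vertices of $C$ are infected, the same is true $2\ell+T$ time units later, except with probability $e^{-2cn}$. Initially all of $C$ is infected. The Markov property and a union bound over $\lceil e^{cn}\rceil$ rounds give $t_{\rm ext}\ge e^{cn}$ whp. ∎

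**Remark.** Because $\Delta$ may be an arbitrarily large constant, the stars and paths are allowed to overlap. This removes the need to embed a network of stars or communities by exploration, as is done in [1, 2] and, for random intersection graphs, in [8].
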